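\documentclass[12pt]{article}
\usepackage[a4paper, total={6.5in, 9.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the local density of solutions\\
of time and space fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Carbotti, Dipierro and Valdinoci.
Consider a linear combination of classical derivatives, fractional Laplacians
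and Caputo derivatives, of arbitrary orders and acting in separate variables.
If at least one term is nonlocal, then every $C^\ell$ function on the closed unit ball
is a $C^\ell$ limit of compactly supported functions which solve the
corresponding equation in the ball.

One Hilbert space argument covers both the space-fractional and the
time-fractional terms, and separation of variables does the rest.
No Green functions, boundary asymptotics or regularity theory are needed.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

The purpose of this paper is to show that the local density of solutions of
time and space fractional equations follows quickly from the Lax--Milgram Theorem
and from basic properties of the Fourier transform.\medskip

A uniform limit of harmonic functions is harmonic. For nonlocal equations the
situation is the opposite: Dipierro, Savin and Valdinoci~\cite{DSV17} discovered
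that, for $s\in(0,1)$, every smooth function on a ball is a limit of $s$-harmonic
ones. Their result was extended to sums of local operators and fractional
Laplacians in~\cite{DSV19}, and to Caputo derivatives in~\cite{Buc,CDVa}.
Carbotti, Dipierro and Valdinoci~\cite{CDVb} then proved a theorem containing all
these cases, see also the monograph~\cite{CDVc}. Their proof is the only one we
know in this generality. It determines the boundary behaviour of fractional
eigenfunctions and harmonic functions, deduces by an analysis of four cases that
the derivatives of a solution at a point can be prescribed, and ends with a
rescaling.\medskip

Other methods are available for particular equations. Krylov~\cite{Kry} gave a short
argument for Riesz potentials, whose approximating functions need not have
compact support. Ghosh, Salo and Uhlmann~\cite{GSU} treated $(-\Delta)^s$, with
$s\in(0,1)$, by the duality method of Lax and Malgrange. They use unique
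continuation to obtain density in $L^2$, and boundary regularity theory to reach
smooth norms. For higher order and one-sided operators see~\cite{GFR,CMR}
and~\cite{CGFR}, respectively. The work closest to ours is that of R\"uland and
Salo~\cite[Section~5]{RS}, who apply duality to combinations of local and nonlocal
operators, assuming that the equation is well posed. No such assumption is made
in~\cite{CDVb}, where signs and orders are arbitrary.\medskip

We now recall the setting of~\cite{CDVb}. A point of $\R^N$ is written as
\[
X=(x_1,\dots,x_n,y_1,\dots,y_M,t_1,\dots,t_l),\qquad
x_i\in\R^{p_i},\quad y_j\in\R^{m_j},\quad t_h\in\R.
\]
We denote by $B_R^d$, or just $B_R$, the open ball of $\R^d$ with center $0$ and
radius $R$, and we let $\N:=\{0,1,2,\dots\}$. For $s>0$ and a fixed integer $\kappa>s$,
the fractional Laplacian in $\R^d$ is, up to an irrelevant positive factor,
\begin{equation}\label{lap}
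(-\Delta)^s u(y):=\int_{\R^d}\;\sum_{k=-\kappa}^{\kappa}(-1)^k
\binom{2\kappa}{\kappa-k}u(y+kY)\,\frac{dY}{|Y|^{d+2s}}.
\end{equation}
For $\alpha>0$ and $k:=[\alpha]+1$, the Caputo derivative with initial point
$a\in[-\infty,+\infty)$ is
\begin{equation}\label{cap}
D^\alpha_{t,a}u(t):=\frac1{\Gamma(k-\alpha)}\int_a^t
\frac{u^{(k)}(\tau)}{(t-\tau)^{\alpha-k+1}}\,d\tau,\qquad t>a.
\end{equation}
We fix real coefficients $\mathfrak a_i,\mathfrak b_j,\mathfrak c_h$,
multi-indices $r_i\in\N^{p_i}$ with $|r_i|\ge1$, and exponents $s_j,\alpha_h>0$.
For $a=(a_1,\dots,a_l)$ we set
\[
\Lambda_a:=\sum_{i=1}^n\mathfrak a_i\,\partial_{x_i}^{r_i}
+\sum_{j=1}^M\mathfrak b_j\,(-\Delta)^{s_j}_{y_j}
+\sum_{h=1}^l\mathfrak c_h\,D^{\alpha_h}_{t_h,a_h},
\]
and we write $\Lambda_{-\infty}$ when every $a_h$ equals $-\infty$.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{nonlocal}
\mathfrak b_j\ne0\text{ and }s_j\notin\N\text{ for some }j,\qquad\text{or}\qquad
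\mathfrak c_h\ne0\text{ and }\alpha_h\notin\N\text{ for some }h.
\end{equation}
Then, for every $\ell\in\N$, every real-valued $f\in C^\ell(\overline{B_1^N})$ and
every $\epsilon>0$, there are a real-valued $u\in C^\infty(\R^N)$, a point
$a\in(-\infty,0)^l$ and a radius $R>1$ such that
\[
\Lambda_a u=0\ \text{ in }B_1^N,\qquad
u=0\ \text{ in }\R^N\setminus B_R^N,\qquad
\|u-f\|_{C^\ell(B_1^N)}<\epsilon.
\]
\end{theorem}

This is Theorem~1.1 of~\cite{CDVb}, except that $u$ is now smooth in the whole
space. Moreover, a small change in the proof makes $a$ and $R$ independent of $f$,
$\ell$ and $\epsilon$, see Remark~\ref{fixed}.\medskip

The idea of the proof is to \emph{separate the variables before applying duality}.
It suffices to approximate the exponentials $e^{\zeta\cdot X}$ with $\zeta$ small.
Such a function is a product, and its factor in the local variables is an
eigenfunction of the local part of the operator, with a small eigenvalue. We approximate
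the other factors by local eigenfunctions of the individual nonlocal terms, choosing
their eigenvalues so that the total is zero. Each nonlocal term is coercive up to a
sign, and it stays so after a small shift. Hence we never have to solve a
boundary value problem for $\Lambda_a$ itself.

The separate ingredients have precedents. Products of eigenfunctions with balanced
eigenvalues are used in~\cite{DSV19,CDVb}, where they are studied near a boundary
point. Lemma~\ref{dense} follows the duality scheme of~\cite{GSU}, and its last step is
a variant of the analyticity argument in~\cite[Lemma~3.5.4]{Isa}
and~\cite[Section~5]{RS}. Smoothing the solutions by convolution, and enlarging
step by step the known part of their closure, are devices found in~\cite{Kry}. Our
contribution is the reduction described above, thanks to which these tools
give the full theorem.\medskip

The proof takes three sections. In Section~\ref{sec:symbols} we put the operators
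\eqref{lap} and~\eqref{cap} in a common form. Section~\ref{sec:one} deals with a
single operator of this form, and Section~\ref{sec:end} derives Theorem~\ref{main}.
Besides standard facts on the Fourier transform and on $H^s(\R^d)$, we only quote
the theorems of Lax--Milgram and Weierstrass, which are stated where they are used.

\section{Fourier symbols of the space and time fractional operators}\label{sec:symbols}

Here we isolate the one property of~\eqref{lap} and~\eqref{cap} that the proof
requires. From now on functions may be complex-valued. We use the unitary Fourier
transform and, for $u\in C_c^\infty(\R^d)$, we write
\[
\mu(D)u(z):=(2\pi)^{-d/2}\int_{\R^d}\mu(\xi)\,\hat u(\xi)\,e^{\ii z\cdot\xi}\,d\xi.
\]
We call a continuous function $\mu:\R^d\to\mathbb C$ a \emph{fractional symbol} if
\begin{equation}\label{symbol}
\re\mu(\xi)=|\xi|^{2s}\quad\text{and}\quad|\mu(\xi)|\le C|\xi|^{2s},
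\qquad\text{for some }s\in(0,+\infty)\setminus\N\text{ and }C>0.
\end{equation}

\begin{lemma}\label{symbols}
On smooth compactly supported functions, $(-\Delta)^s$ has symbol $c|\xi|^{2s}$,
with $c>0$, and $D^\alpha_{t,-\infty}$ has symbol
$(\ii\xi)^\alpha=|\xi|^\alpha e^{\ii\pi\alpha\operatorname{sgn}(\xi)/2}$.

If $s$, respectively $\alpha$, is an integer, the operator is a differential operator
with real constant coefficients and no term of order zero. Otherwise it is a nonzero
real multiple of $\mu(D)$, for some fractional symbol $\mu$.
\end{lemma}

\begin{proof}
By the Binomial Theorem,
$\sum_{k=-\kappa}^\kappa(-1)^k\binom{2\kappa}{\kappa-k}e^{\ii k\theta}
=(2\sin(\theta/2))^{2\kappa}$.
So Fourier inversion and Fubini's Theorem show that~\eqref{lap} has symbol
\[
\int_{\R^d}\frac{\big(2\sin(\xi\cdot Y/2)\big)^{2\kappa}}{|Y|^{d+2s}}\,dY=c|\xi|^{2s}.
\]
Here the integral converges because $0<s<\kappa$, and the equality follows by
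rotating and scaling~$Y$.

For~\eqref{cap}, let $\sigma:=k-\alpha\in(0,1]$ and $\eta>0$. We have
$\int_0^\infty\tau^{\sigma-1}e^{-(\eta+\ii\xi)\tau}\,d\tau
=\Gamma(\sigma)(\eta+\ii\xi)^{-\sigma}$, with the principal branch of the power, and thus
\[
\frac1{\Gamma(\sigma)}\int_0^\infty u^{(k)}(t-\tau)\,\tau^{\sigma-1}e^{-\eta\tau}\,d\tau
=\frac1{\sqrt{2\pi}}\int_\R\frac{(\ii\xi)^k}{(\eta+\ii\xi)^\sigma}\,
\hat u(\xi)\,e^{\ii t\xi}\,d\xi.
\]
The quotient in the last integral has modulus at most $|\xi|^\alpha$. Letting
$\eta\searrow0$, we find by dominated convergence that $D^\alpha_{t,-\infty}$ has
symbol $(\ii\xi)^\alpha$.

The statement on integer exponents is now clear. If $s\notin\N$, then $|\xi|^{2s}$
satisfies~\eqref{symbol}. If $\alpha\notin\N$, then $\cos(\pi\alpha/2)\ne0$, and
$(\ii\xi)^\alpha/\cos(\pi\alpha/2)$ satisfies~\eqref{symbol} with $s:=\alpha/2$.
\end{proof}

\section{Approximation by local eigenfunctions of one fractional operator}\label{sec:one}

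Throughout this section, $\mu$ is a fractional symbol on $\R^d$ and $s$ is as
in~\eqref{symbol}. Our aim is the following result.

\begin{proposition}\label{one}
There exists $\lambda_0>0$ such that, for all $\lambda\in[-\lambda_0,\lambda_0]$ and
$\zeta\in\R^d$, one can find a sequence $u_\nu\in C_c^\infty(\R^d)$ with
\[
\mu(D)u_\nu=\lambda u_\nu\quad\text{in }B_1
\]
which converges to $e^{\zeta\cdot z}$ in $C^\ell(\overline{B_1})$ for every $\ell\in\N$.
\end{proposition}

We first work with weak solutions in $B_2$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the
scalar product and the norm of $L^2(\R^d)$, and let
$[v]^2:=\int_{\R^d}|\xi|^{2s}|\hat v|^2\,d\xi$, so that $H^s(\R^d)$ has norm
$(\|v\|^2+[v]^2)^{1/2}$. For $\lambda\in\R$, the sesquilinear form
\[
\E(w,v):=\int_{\R^d}\big(\mu(\xi)-\lambda\big)\,\hat w(\xi)\,\overline{\hat v(\xi)}\,d\xi
\]
is bounded on $H^s(\R^d)$, by~\eqref{symbol}. We consider it on the closed subspace
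\[
H:=\{v\in H^s(\R^d):\ v=0\text{ a.e. outside }B_2\}.
\]
The next lemma is the usual fractional Poincar\'e inequality, see e.g.~\cite{CMR},
and~\cite{ER} for the coercivity of one-sided derivatives.

\begin{lemma}\label{coercive}
There exist $\lambda_0,c>0$ such that $\re\E(v,v)\ge c\,(\|v\|^2+[v]^2)$ for all
$v\in H$ and $\lambda\in[-\lambda_0,\lambda_0]$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $|B_\delta|\,|B_2|=1/2$ and set $\lambda_0:=\delta^{2s}/4$.
For $v\in H$, the Cauchy--Schwarz Inequality gives $|\hat v|^2\le|B_2|\,\|v\|^2$
pointwise. Hence $\int_{B_\delta}|\hat v|^2\,d\xi\le\|v\|^2/2$ and, by Plancherel's Theorem,
\[
[v]^2\ge\delta^{2s}\int_{\R^d\setminus B_\delta}|\hat v|^2\,d\xi\ge2\lambda_0\|v\|^2.
\]
Therefore
$\re\E(v,v)=[v]^2-\lambda\|v\|^2\ge\frac12[v]^2\ge\frac14[v]^2+\frac{\lambda_0}2\|v\|^2$.
\end{proof}

We fix $\lambda\in[-\lambda_0,\lambda_0]$. Since $\E$ is bounded and coercive on the
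Hilbert space $H$, the Lax--Milgram Theorem applies: \emph{every bounded linear
functional on $H$ equals $\E(\cdot,v)$ for some $v\in H$, and every bounded antilinear
functional on $H$ equals $\E(\psi,\cdot)$ for some $\psi\in H$.}
The compactly supported weak solutions in $B_2$ form the vector space
\[
S:=\{w\in H^s(\R^d):\ w\text{ has compact support and }\E(w,v)=0\text{ for all }v\in H\}.
\]

\begin{lemma}\label{dense}
The restrictions to $B_2$ of the functions in $S$ are dense in $L^2(B_2)$.
\end{lemma}

\begin{proof}
Let $g\in L^2(B_2)$, extended by zero, be orthogonal to $S$. We have to show that
$g=0$. By the Lax--Milgram Theorem there is $v\in H$ such that
\begin{equation}\label{dual}
\E(\varphi,v)=(\varphi,g)
\end{equation}
for all $\varphi\in H$. This identity also holds for $\varphi\in S$, since then both
sides vanish.

Given $\varphi\in C_c^\infty(\R^d)$, the Lax--Milgram Theorem provides $\psi\in H$ with
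$\E(\psi,\cdot)=\E(\varphi,\cdot)$ on~$H$. Then $\varphi-\psi\in S$, so $\varphi\in H+S$.
Thus~\eqref{dual} holds for all $\varphi\in C_c^\infty(\R^d)$ and, by density, for all
$\varphi\in H^s(\R^d)$. By Plancherel's Theorem, this means that
\begin{equation}\label{fourier}
(\mu-\lambda)\,\overline{\hat v}=\overline{\hat g}\qquad\text{in }\R^d.
\end{equation}
Multiplying by $\hat v$ and taking real parts, we get
\begin{equation}\label{analytic}
|\xi|^{2s}|\hat v|^2=\lambda|\hat v|^2+\re\big(\hat v\,\overline{\hat g}\big).
\end{equation}
Since $v$ and $g$ have compact support, $\hat v$ and $\hat g$ are real analytic in
$\R^d$, and so is the right-hand side of~\eqref{analytic}.

Suppose that $v\ne0$. We pick $\xi_0\ne0$ with $\hat v(\xi_0)\ne0$ and set
$F(\tau):=|\hat v(\tau\xi_0)|^2$. Then $F(\tau)$ and, by~\eqref{analytic},
$|\tau|^{2s}F(\tau)$ are real analytic on $\R$, nonnegative, and not identically zero.
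Hence each has a finite, even order of vanishing at $\tau=0$. The difference of the
two orders is $2s$, which contradicts $s\notin\N$. So $v=0$, and $g=0$
by~\eqref{fourier}.
\end{proof}

One convolution now turns weak solutions into smooth ones, and convergence in $L^2$
into convergence of all derivatives.

\begin{proof}[Proof of Proposition~\ref{one}]
Let $\lambda_0$ be as in Lemma~\ref{coercive} and put $e_\zeta(z):=e^{\zeta\cdot z}$.
By Lemma~\ref{dense}, there are $w_\nu\in S$ with $w_\nu\to e_\zeta$ in $L^2(B_2)$.
Take a real-valued $\rho\in C_c^\infty(B_1)$ with $\int\rho(z)e^{-\zeta\cdot z}\,dz=1$,
so that $\rho*e_\zeta=e_\zeta$, and define
\[
u_\nu:=\rho*w_\nu\in C_c^\infty(\R^d).
\]
Let $z\in\overline{B_1}$. The function $\rho(z-\cdot)$ is supported in $B_2$, hence it
belongs to $H$, and the complex conjugate of its Fourier transform is
$\hat\rho(\xi)e^{\ii z\cdot\xi}$. Since $\hat u_\nu=(2\pi)^{d/2}\hat\rho\,\hat w_\nu$, we obtain
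\[
\big(\mu(D)-\lambda\big)u_\nu(z)
=\int_{\R^d}(\mu-\lambda)\,\hat w_\nu\,\hat\rho\,e^{\ii z\cdot\xi}\,d\xi
=\E\big(w_\nu,\rho(z-\cdot)\big)=0.
\]
In addition, for every multi-index $\beta$,
\[
|\partial^\beta(u_\nu-e_\zeta)(z)|
=\big|\big(\partial^\beta\rho*(w_\nu-e_\zeta)\big)(z)\big|
\le\|\partial^\beta\rho\|\,\|w_\nu-e_\zeta\|_{L^2(B_2)},
\]
which tends to zero uniformly in $z\in\overline{B_1}$.
\end{proof}

\section{Separation of variables, and completion of the proof of Theorem~\ref{main}}
\label{sec:end}

Fix $\ell\in\N$, and let $V$ be the closure in $C^\ell(\overline{B_1^N})$ of the vector space
\[
\Big\{u|_{\overline{B_1^N}}:\ u\in C_c^\infty(\R^N),\ \Lambda_{-\infty}u=0\text{ in }B_1^N\Big\}.
\]
The conclusion of Theorem~\ref{main} holds for every real-valued $f\in V$. Indeed, take
$u$ as above with $\|u-f\|_{C^\ell(B_1^N)}<\epsilon$. Since $\Lambda_{-\infty}$ maps real
functions to real functions, we may replace $u$ by its real part. Choose $R>1$ such that
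$u$ is supported in $B_R^N$, and let $a:=(-R,\dots,-R)$. As $u$ vanishes whenever some
$t_h\le-R$, formula~\eqref{cap} gives $\Lambda_au=\Lambda_{-\infty}u=0$ in $B_1^N$.

It remains to show that $V$ contains every $f\in C^\ell(\overline{B_1^N})$.

\subsection{The case of a slowly varying exponential}\label{sub:exp}

We regroup the variables as $X=(z_0,z_1,\dots,z_q)$. The blocks $z_1,\dots,z_q$ are
those $y_j$ for which $\mathfrak b_j\ne0$ and $s_j\notin\N$, and those $t_h$ for which
$\mathfrak c_h\ne0$ and $\alpha_h\notin\N$. By~\eqref{nonlocal}, $q\ge1$. The block $z_0$
collects all other variables. By Lemma~\ref{symbols}, on $C_c^\infty(\R^N)$ we have
\begin{equation}\label{split}
\Lambda_{-\infty}=P(\partial_{z_0})+\sum_{j=1}^q\gamma_j\,\mu_j(D_{z_j}),
\end{equation}
where $P$ is a real polynomial with $P(0)=0$, each $\gamma_j$ is real and nonzero, and
each $\mu_j$ is a fractional symbol. If the block $z_0$ is empty, then $P=0$ and the
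factors depending on $z_0$ are omitted below.

Given $\zeta=(\zeta_0,\dots,\zeta_q)\in\R^N$, we set
\[
\lambda_1:=-\frac{P(\zeta_0)}{\gamma_1}\qquad\text{and}\qquad
\lambda_j:=0\quad\text{for }j\ge2.
\]
Since $P(0)=0$, there is $\delta_0>0$ such that, whenever $|\zeta|<\delta_0$,
Proposition~\ref{one} applies to $\mu_j$, $\lambda_j$ and $\zeta_j$ for each
$j\in\{1,\dots,q\}$. Call $u_{j,\nu}$ the resulting sequences. We take a smooth,
compactly supported function $\chi(z_0)$ which equals $1$ for $|z_0|\le1$, and define
\[
U_\nu(X):=\chi(z_0)\,e^{\zeta_0\cdot z_0}\prod_{j=1}^q u_{j,\nu}(z_j).
\]
Then $U_\nu\in C_c^\infty(\R^N)$. If $X\in B_1^N$, each block of $X$ lies in its own unit
ball, so~\eqref{split} gives
\[
\Lambda_{-\infty}U_\nu=\Big(P(\zeta_0)+\sum_{j=1}^q\gamma_j\lambda_j\Big)U_\nu=0
\qquad\text{in }B_1^N.
\]
Also, $U_\nu\to e^{\zeta\cdot X}$ in $C^\ell(\overline{B_1^N})$, because each factor
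converges in $C^\ell$. We conclude that
\begin{equation}\label{exp}
e^{\zeta\cdot X}\in V\qquad\text{for all }\zeta\in\R^N\text{ with }|\zeta|<\delta_0.
\end{equation}

\subsection{The case of a polynomial}

Let $\beta\in\N^N$, and let $X_1,\dots,X_N$ be the scalar coordinates of $X$. For $\eta>0$,
the function
\[
\prod_{i=1}^N\Big(\frac{e^{\eta X_i}-1}{\eta}\Big)^{\beta_i}
\]
is a linear combination of exponentials $e^{\zeta\cdot X}$ with $|\zeta|\le\eta|\beta|$.
By~\eqref{exp}, it lies in $V$ when $\eta$ is small. It converges to $X^\beta$ in
$C^\ell(\overline{B_1^N})$ as $\eta\searrow0$. Hence the closed subspace $V$ contains all
polynomials.

\subsection{The general case}

The Weierstrass Theorem, in its version with derivatives, states that \emph{the
polynomials are dense in $C^\ell(\overline{B_1^N})$}, see e.g.~\cite{DSV17} for a proof.
Thus $V=C^\ell(\overline{B_1^N})$, and Theorem~\ref{main} is proved.\qed

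\begin{remark}\label{fixed}
One can always take $a=(-4,\dots,-4)$ and $R=4\sqrt N$. For $(-\Delta)^s$ with
$s\in(0,1)$, a fixed radius was obtained in~\cite{GSU}.

To prove this, we check that Lemma~\ref{dense} remains true if the functions in $S$ are
required to be supported in $B_3$. Its proof then gives~\eqref{dual} for
$\varphi\in C_c^\infty(B_3)$. For the operators of Lemma~\ref{symbols}, at points $z$ outside
the support of a function $\varphi\in C_c^\infty(\R^d)$ we have
$\mu(D)\varphi(z)=\int K(z-z')\varphi(z')\,dz'$, where $K(z)$ is a multiple of
$|z|^{-d-2s}$ or of $z^{-1-\alpha}\mathbf 1_{\{z>0\}}$. This follows by changing variables
in~\eqref{lap}, or by integrating by parts in~\eqref{cap}. Hence, for
$\varphi\in C_c^\infty(\R^d\setminus\overline{B_2})$,
\[
\E(\varphi,v)-(\varphi,g)=\int_{\R^d}\varphi(z')\,G(z')\,dz',\qquad\text{where }
G(z'):=\int_{B_2}K(z-z')\,\overline{v(z)}\,dz.
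\]
The function $G$ is real analytic in $\R^d\setminus\overline{B_2}$. It vanishes in
$B_3\setminus\overline{B_2}$, which meets every connected component of that set, so it
vanishes identically there. By a partition of unity, \eqref{dual} holds for all
$\varphi\in C_c^\infty(\R^d)$, and the proof of the lemma continues as before.

The functions in Proposition~\ref{one} are now supported in $B_4$. If $\chi$ is also
supported in $B_4$, then every $U_\nu$ in Subsection~\ref{sub:exp} is supported in the set
where all the blocks satisfy $|z_j|<4$. The linear combinations of these functions are
dense, as shown above, and the claim follows.
\end{remark}

\end{document}
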